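\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}{\sim_{\mathrm{Lip}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

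\begin{document}

\title[Bi-Lipschitz rigidity of stable germs]{Stable equidimensional holomorphic germs of corank two are bi-Lipschitz rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58K40, 58K25; Secondary 32S05, 32S15}
\keywords{bi-Lipschitz equivalence, stable map germs, local algebra, rigidity, Lipschitz stability}

\begin{abstract}
Let $P\colon(\C^n,0)\to(\C^n,0)$ be a stable germ of corank at most two. We prove that every holomorphic germ which is bi-Lipschitz right-left equivalent to $P$ is analytically equivalent to $P$ or to its complex conjugate. The dimension and the multiplicity are arbitrary, and no homogeneity is assumed. The main step is that the local algebra, up to conjugation, is a bi-Lipschitz invariant of every finite germ of corank two whose differential is transverse to the rank stratification. It follows that Lipschitz stability and analytic stability coincide in corank at most two, and that all the analytic contact moduli of finite plane-to-plane germs are bi-Lipschitz moduli of their unfoldings. In higher corank we obtain partial results, which cover all homogeneous germs of degree at least three.
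\end{abstract}

\maketitle

\section{Introduction}

Mather \cite{M4} classified stable map germs by their local algebras. In large dimensions these algebras have moduli, which topology does not see: the stable germs of a given dimension have finitely many topological types \cite{GWPL} (see also \cite{DG,Da}). Equivalence of class $C^1$ is much stricter, and du Plessis and Wall \cite{dPW} showed that $C^1$-stable maps are dense only where $C^\infty$-stable maps are. Bi-Lipschitz equivalence lies between the two. Its \emph{contact} version has no moduli \cite{RV}, and it has been asked whether the theory of Thom and Mather has a Lipschitz counterpart \cite{CNR,RT,Ru}. In the opposite direction, Henry and Parusiński \cite{HP} found moduli for the \emph{right} equivalence of functions. Fernandes \cite{Fe} has recently found moduli for the \emph{right-left} equivalence of finite, non-stable germs $(\C^2,0)\to(\C^2,0)$.

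Here we ask how much of the analytic classification survives under bi-Lipschitz right-left equivalence.

\begin{definition}
For holomorphic germs $P,Q\colon(\C^n,0)\to(\C^n,0)$ we write $P\rl Q$ when $\Psi\circ P=Q\circ\Phi$ for some bi-Lipschitz homeomorphism germs $\Phi,\Psi$ of $(\C^n,0)$. If $\Phi$ and $\Psi$ can be chosen biholomorphic, $P$ and $Q$ are \emph{analytically equivalent}. The \emph{conjugate} of $P$ is the holomorphic germ $\bar P(p)=\overline{P(\bar p)}$.
\end{definition}

Conjugation is an isometry, so $P\rl\bar P$. We show that for stable germs of corank at most two there are no other coincidences. The closest earlier rigidity theorems known to us are those of Fernandes--Ruas \cite{FR} and Câmara--Fernandes \cite{CF}. They concern the right equivalence of quasihomogeneous functions of two variables.

\subsection{The invariant}
The \emph{local algebra} of $P$ is $A(P)=\OO_n/(P_1,\dots,P_n)$. The germ is \emph{finite} when this algebra has finite dimension, and its \emph{corank} is $\dim\ker dP_0$. Two finite germs $(\C^n,0)\to(\C^n,0)$ have isomorphic local algebras exactly when they are analytically contact equivalent \cite{M4}.

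\begin{definition}[see \cite{GG}]
The germ $P$ is \emph{one-generic} if $p\mapsto dP_p$ is transverse at $0$ to the manifold of matrices having the rank of $dP_0$.
\end{definition}

This is a condition on the $2$-jet. It holds for stable germs, and at every point of a generic map.

\begin{mainthm}
Let $P\colon(\C^n,0)\to(\C^n,0)$ be a finite one-generic germ of corank at most two, and let $Q$ be any holomorphic germ with $P\rl Q$. Then $A(Q)$ is isomorphic to $A(P)$ or to $A(\bar P)$.
\end{mainthm}

Some transversality is necessary (Remark~\ref{rem:needed}). As in \cite{Fe}, the information comes from the fact that a single homeomorphism $\Psi$ has to lift to several sheets of $P$ at once. We use this at regular values where $\Psi$ is differentiable. The chain rule forces $\Phi$ to agree on the whole fibre with a bounded holomorphic or antiholomorphic map, up to an error controlled by $dP$. The fibre lies on the preimage of a line, where it is parametrized by roots of unity, so discrete Fourier analysis turns this estimate into a congruence between the parametrizations of two curves. In corank two, residue duality shows that the error lies in the conductor. The two curves then have the same ring of functions.

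\subsection{Stable germs}
A germ is \emph{stable} if all its unfoldings are analytically trivial. Stable germs $(\C^n,0)\to(\C^n,0)$ are finite. If $P$ and $Q$ are both stable, the next result follows from the Main Theorem and \cite{M4}. A further argument removes every hypothesis on $Q$.

\begin{thmA}
Let $P\colon(\C^n,0)\to(\C^n,0)$ be a stable germ of corank at most two, and let $Q\colon(\C^n,0)\to(\C^n,0)$ be any holomorphic germ. Then $P\rl Q$ if and only if $Q$ is analytically equivalent to $P$ or to $\bar P$.
\end{thmA}

The number of moduli involved is unbounded as $n$ grows. For instance, the algebras defined by two binary forms of degree $\delta\ge3$ depend on $2\delta-5$ parameters, and each of them is the local algebra of a stable germ.

\subsection{Lipschitz stability}
Call $P$ \emph{Lipschitz stable} if the following holds for every holomorphic deformation $P_t$ of $P$ and every neighbourhood $U$ of $0$: for all small $t$, the germ of $P_t$ at some point of $U$ is bi-Lipschitz right-left equivalent to $P$. This is implied by the bi-Lipschitz triviality of all unfoldings. Costa, Nishimura and Ruas \cite{CNR}, working with smooth real germs, remarked that they knew no Lipschitz stable germ which is not stable. In our setting there is none.

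\begin{thmB}
A finite holomorphic germ $(\C^n,0)\to(\C^n,0)$ of corank at most two is Lipschitz stable if and only if it is stable.
\end{thmB}

\subsection{Unfoldings and higher corank}
An \emph{unfolding} of $f\colon(\C^k,0)\to(\C^k,0)$ is a germ $(F(x,u),u)$ with $F(x,0)=f(x)$. It has the same local algebra as $f$. We write $\m$ for the maximal ideal of a local ring.

\begin{thmC}
Let $f,g\colon(\C^k,0)\to(\C^k,0)$, $k\ge2$, be finite germs with zero $2$-jet. Let $P$ be a one-generic unfolding of $f$ and $Q$ an unfolding of $g$, and assume $P\rl Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $f$ and $g$ have order $\delta$ and that their homogeneous parts of degree $\delta$ are finite. Then $A(g)/\m^{2\delta-2}$ is isomorphic to $A(f)/\m^{2\delta-2}$ or to $A(\bar f)/\m^{2\delta-2}$.
\item Suppose that $g_1,\dots,g_{k-1}$ define a reduced curve. There is an integer $N$, depending only on $g_1,\dots,g_{k-1}$, such that if $g_k\in\m^N$ then $A(g)$ is isomorphic to $A(f)$ or to $A(\bar f)$.
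\end{enumerate}
\end{thmC}

Every $f$ with $df_0=0$ has the one-generic unfolding
\[
P_f(x,U)=\big(f(x)+Ux,\ U\big),\qquad U\in\C^{k\times k}.
\]

\begin{corD}
Let $f,g\colon(\C^k,0)\to(\C^k,0)$ be finite germs with $df_0=dg_0=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k=2$ and $P_f\rl P_g$, then $g$ is analytically contact equivalent to $f$ or to $\bar f$.
\item If $k\ge2$ and $f,g$ are homogeneous of degree $\delta\ge3$, then $P_f\rl P_g$ if and only if $g$ is obtained from $f$ or from $\bar f$ by linear changes in the source and in the target.
\end{enumerate}
\end{corD}

Thus every analytic contact modulus of finite plane-to-plane germs is already a bi-Lipschitz modulus in dimension six. We do not know whether the Main Theorem holds in corank three or more. Real germs, and germs between spaces of different dimensions, are not treated here.

\subsection{Organization}
In Section~\ref{sec:prelim} we study the preimage of a line under a finite germ. Section~\ref{sec:main} proves the Main Theorem, in a more precise form. Theorems A and B are deduced from that form in Section~\ref{sec:stable}. Theorem~C, Corollary~D and two examples occupy Section~\ref{sec:higher}.

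\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In this section $P\colon(\C^n,0)\to(\C^n,0)$ is a finite germ of corank $k\ge1$, and $d=\dim A(P)$. We use a small proper representative with $P^{-1}(0)=\{0\}$.

\subsection{Adapted coordinates}
After a \emph{linear} change in the target and an analytic change in the source,
\[
P(x,u)=(F(x,u),u),\qquad x\in\C^k,\quad u\in\C^{n-k},\quad dF_0=0 .
\]
The coordinates of the target are $(y,u)$, and superscripts $x$ and $y$ denote the corresponding components of a vector or a map. Put
\[
\sigma_P(p)=\|\partial_xF(p)\|,\qquad \pi^P_p(y,u)=y-\partial_uF(p)\,u .
\]
Then
\begin{equation}\label{eq:pi}
\pi^P_p\,dP_p\,\xi=\partial_xF(p)\,\xi^x\qquad(\xi\in\C^n).
\end{equation}
The germ is one-generic if and only if $p\mapsto\partial_xF(p)\in\C^{k\times k}$ is a submersion at $0$. In that case it is one-generic at all nearby points.

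\subsection{The discriminant and duality}
Let $J_P$ be the Jacobian determinant. The function $D_P(w)=\prod_{P(p)=w}J_P(p)$ is holomorphic near $0$, and its zeros are the critical values. We denote by $\Delta_P$ its homogeneous part of lowest degree, and by $\mu\ge1$ that degree.

Let $e_1,\dots,e_d$ be monomials forming a basis of $A(P)$. They form a basis of the direct image $P_*\OO$ near $0$. For functions $h,h'$ on the fibre over a regular value $w$, put
\[
\langle h,h'\rangle_w=\sum_{P(p)=w}\frac{h(p)h'(p)}{J_P(p)} .
\]
We use Grothendieck's local duality theorem in the following form \cite[Chapter~5]{GH}, \cite[Chapter~5]{AGV}: \emph{the matrix $(\langle e_i,e_j\rangle_w)$ extends holomorphically to a neighbourhood of $w=0$ and is invertible there}. Taking determinants gives
\begin{equation}\label{eq:disc}
\det\big(e_i(p)\big)^2_{1\le i\le d,\ p\in P^{-1}(w)}=(\text{unit})\cdot D_P(w).
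\end{equation}

\subsection{The preimage of a line}
Let $\ell$ vary in a small closed ball on which $\Delta_P\ne0$. Then $\eps\ell$ is a regular value for all small $\eps\ne0$. So the solutions of $P(p)=\eps\ell$ form a covering of degree $d$ of the product of a punctured disc and the ball. Its components, of degrees $d_1,\dots,d_r$, are parametrized by holomorphic maps $\gamma_b$ with
\[
P(\gamma_b(s,\ell))=s^{d_b}\ell,\qquad \gamma_b(0,\ell)=0\qquad(b=1,\dots,r).
\]
These are unique up to their numbering and the \emph{rotations} $s\mapsto\zeta s$, $\zeta^{d_b}=1$. The fibre over $\eps\ell$ consists of the $d$ points $\gamma_b(s,\ell)$ with $s^{d_b}=\eps$. The monodromy of the loop $\theta\mapsto e^{i\theta}\eps\ell$ multiplies $s$ by $e^{2\pi i/d_b}$. Differentiation in $\ell$ gives
\begin{equation}\label{eq:inverse}
\eps\,(dP_{\gamma_b})^{-1}=\partial_\ell\gamma_b=O(s)\qquad(\eps=s^{d_b}).
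\end{equation}

Regard $\widetilde R=\bigoplus_{b}\C\{s\}$ as a $\C\{\eps\}$-algebra through $\eps=(s^{d_b})_b$, and define the subalgebra
\[
R_P(\ell)=\big\{\big(h\circ\gamma_b(\cdot,\ell)\big)_b:\ h\in\OO_n\big\}\subset\widetilde R .
\]
Let $m_b$ and $c_b$ be the orders in $s$ of the vector $\gamma_b$ and of the matrix $\partial_xF\circ\gamma_b$. Clearly $1\le m_b\le c_b<\infty$.

\begin{lemma}[the ring of the curve]\label{lem:ring}
Let $\Delta_P(\ell)\ne0$ and $R=R_P(\ell)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R\cong\C\{p,\eps\}/(P(p)-\eps\ell)$. It is free over $\C\{\eps\}$ with basis $e_1,\dots,e_d$, and $R/\eps R\cong A(P)$.
\item $\mu=2\dim(\widetilde R/R)+d-r$.
\item If $k=2$, then $\bigoplus_bs^{c_b}\C\{s\}\subset R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the preparation theorem the $e_i$ generate $\C\{p,\eps\}/(P(p)-\eps\ell)$ over $\C\{\eps\}$. This ring maps onto $R$, and the images of the $e_i$ are independent by \eqref{eq:disc}.

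(2) The elements $s^j$, $0\le j<d_b$, of the $r$ summands form a basis of $\widetilde R$ over $\C\{\eps\}$. The squared determinant of their values on the fibre over $\eps\ell$ has order $\sum_b(d_b-1)=d-r$ in $\eps$. The matrix expressing the $e_i$ in this basis has a determinant of order $\dim(\widetilde R/R)$. Now use \eqref{eq:disc}.

(3) Let $a$ be an entry of $\partial_xF$ and let $h\in a\widetilde R$. It suffices to show that $h\in R$. Write $h=\sum h_i(\eps)e_i$ with meromorphic coefficients. Since $k=2$, the function $a$ is an $(n-1)$-minor of $dP$, so $\pm a/J_P$ is an entry of $(dP)^{-1}$. By \eqref{eq:inverse}, $\eps he_j/J_P$ is holomorphic in $s$ on every branch and vanishes at $s=0$. Its sum over the fibre is therefore holomorphic in $\eps$ and vanishes at $0$. Hence $\langle h,e_j\rangle_{\eps\ell}$ is holomorphic for all $j$. By duality, so are the $h_i$.
\end{proof}

\begin{lemma}\label{lem:cone}
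\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Delta_P(y,u)$ does not depend on $u$.
\item If $\Delta_P(\ell)\ne0$, then $\ell^y\ne0$ and $d_b\ge m_b+c_b$ for all $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v=dP_0\,\xi$. Choose $\ell$ with $\Delta_P(\ell)\ne0$ near which the orders in $s$ of all the $J_P\circ\gamma_b$ are constant; such $\ell$ are dense. Write $\gamma=\gamma_b$ and $J=J_P$. Since $v=dP_\gamma\,\xi+O(s)$, formula \eqref{eq:inverse} gives $\partial_\ell\gamma\cdot v=\eps\xi+\partial_\ell\gamma\cdot O(s)$. Therefore
\[
\frac{\partial_\ell(J\circ\gamma)\cdot v}{J\circ\gamma}
=\eps\,\frac{dJ_\gamma\,\xi}{J\circ\gamma}+\frac{\partial_\ell(J\circ\gamma)}{J\circ\gamma}\cdot O(s).
\]
The first term is the trace of $\eps(dP_\gamma)^{-1}\partial_\xi dP$, which is $O(s)$ by \eqref{eq:inverse}. The second is $O(s)$ by the choice of $\ell$. Sum over the fibre: the logarithmic derivative of $\ell\mapsto D_P(\eps\ell)$ in the direction $v$ tends to $0$ with $\eps$. Its limit is $\partial_v\Delta_P(\ell)/\Delta_P(\ell)$. So $\partial_v\Delta_P=0$ for all $v$ in the image $\{y=0\}$ of $dP_0$.

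(2) The first assertion follows from (1). By \eqref{eq:pi},
\[
\partial_xF(\gamma_b)\,\partial_s\gamma_b^x=d_b\,s^{d_b-1}\,\pi^P_{\gamma_b}\ell .
\]
The right side has order $d_b-1$, and the left side has order at least $c_b+m_b-1$.
\end{proof}

Let $\Omega_P$ be the set of $\ell$ with $\Delta_P(\ell)\ne0$ near which all the $m_b$ and $c_b$ are constant. It is obtained from $\{\Delta_P\ne0\}$ by removing a nowhere dense analytic subset. So it is open, connected and of full measure, and the unordered list of pairs $(m_b,c_b)$ is constant on it. We call $P$ \emph{quadratic} if $c_b=m_b$ for all $b$ when $\ell\in\Omega_P$.

\subsection{First bi-Lipschitz invariants}
Suppose that $\Psi\circ P=Q\circ\Phi$, where $\Phi,\Psi$ and their inverses are $L$-Lipschitz. Then $Q$ is finite and $\Phi$ maps $P^{-1}(w)$ bijectively onto $Q^{-1}(\Psi(w))$ for $w$ near $0$. Regular values are those with the largest number of preimages. Hence $\Psi$ preserves them, and $d$ is the same for $P$ and $Q$.

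Call $w$ \emph{good} if it is a regular value of $P$ at which $\Psi$ is differentiable. By Rademacher's theorem almost every $w$ is good. If $P(p)=w$ is good, then $\Phi=Q^{-1}\circ\Psi\circ P$ near $p$ for a local inverse of $Q$. So $\Phi$ is differentiable at \emph{every} point of the fibre, and
\begin{equation}\label{eq:chain}
d\Psi_w\,dP_p=dQ_{\Phi(p)}\,d\Phi_p .
\end{equation}

We also use the rescaling method of Sampaio \cite{S}. A \emph{tangent map} $\Psi_\infty$ of $\Psi$ is a locally uniform limit of maps $\Psi_\nu(\ell)=\Psi(\eps_\nu\ell)/\eps_\nu$, where the $\eps_\nu>0$ tend to $0$. Tangent maps exist by the Arzelà--Ascoli theorem, and they are $L$-bi-Lipschitz homeomorphisms of $\C^n$.

\begin{lemma}\label{lem:first}
The germs $P$ and $Q$ have the same corank and the same $\mu$, and
\[
\sigma_Q\circ\Phi\asymp\sigma_P,\qquad |D_Q\circ\Psi|\asymp|D_P|,\qquad |\Delta_Q\circ\Psi_\infty|\asymp|\Delta_P| .
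\]
Moreover, $P$ is quadratic if and only if $Q$ is.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, corresponding singular values of $dP_p$ and $dQ_{\Phi(p)}$ differ by a factor at most $L^2$ when $P(p)$ is good. By continuity this holds for all $p$ near $0$. It gives the equality of coranks and $|J_Q\circ\Phi|\asymp|J_P|$, hence the second relation. It also gives the first, because $\sigma_P$ is comparable to the $(n-k+1)$-th largest singular value of $dP$.

Choose $\ell\in\Omega_P$ with $\Psi_\infty(\ell)\in\Omega_Q$. The second relation at the points $\eps_\nu\ell$ shows that $\Delta_P$ and $\Delta_Q$ have the same degree. The third then follows by rescaling. Finally, $P$ is quadratic if and only if $\sigma_P(p)\asymp|p|$ on the fibres over the points $\eps_\nu\ell$, and likewise for $Q$ over the points $\Psi(\eps_\nu\ell)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

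Until Theorem~\ref{thm:curves}, $P$ is finite and one-generic of \emph{any} corank $k\ge1$, and $\Psi\circ P=Q\circ\Phi$. We write $Q=(G,u)$ in adapted coordinates, put $\pi_q=\pi^Q_q$, and mark with a prime the objects attached to $Q$. We fix a tangent map $\Psi_\infty=\lim\Psi_\nu$.

For a good $w$, let $T^+$ and $T^-$ be the complex-linear and antilinear parts of $T=d\Psi_w$. Define $M^\pm_w\colon\C^k\to\C^k$ by $M^\pm_we=(T^\pm(e,0))^y$. Put also $p^+=p$ and $p^-=\bar p$.

\begin{lemma}[interpolation lemma]\label{lem:interp}
Let $\lambda$ denote a complex linear form of norm one on $\C^k$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The derivative of $\Psi^y$ along $\{y=0\}$ at a good point $w$ tends to $0$ with $w$. If $w$ is small, then $\max_\pm\|\lambda M^\pm_w\|\ge1/(4L)$ for every $\lambda$.
\item For every $\eta>0$ there are $C>0$ and a ball $B$ about $0$ such that the following holds for all sufficiently small good $w$, all $\lambda$, and either sign. If $\|\lambda M^\pm_w\|\ge\eta$, there is a holomorphic map $H\colon B\to\C^n$ with $|H|\le C$ and
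\[
\big|p^\pm-H(\Phi(p))\big|\le C\,\big|\lambda\,\partial_xG(\Phi(p))\big|\qquad\text{for all }p\in P^{-1}(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(p)=w$ and $q=\Phi(p)$. By \eqref{eq:pi} and \eqref{eq:chain},
\begin{equation}\label{eq:key}
\pi_q\,T\,dP_p\,\xi=\partial_xG(q)\,(d\Phi_p\,\xi)^x .
\end{equation}

(1) Take $\xi=(0,u)$ and let $w\to0$. Then $\pi_q\to\pi_0$, $dP_p\,\xi\to(0,u)$ and $\partial_xG(q)\to0$. Since $\pi_0$ is the projection to $y$, this proves the first assertion. As $\|\lambda\pi_0T\|\ge1/L$, it follows that $\|\lambda(M_w^++M_w^-)\|\ge1/(2L)$ for small $w$.

(2) Applying \eqref{eq:key} to $\xi$ and to $i\xi$, we get
\begin{equation}\label{eq:keypm}
|\lambda\pi_q\,T^\pm dP_p\,\xi|\le L\,|\xi|\,|\lambda\,\partial_xG(q)| .
\end{equation}
Consider the sign $+$. Choose a unit vector $e$ with $|\lambda M^+_we|\ge\eta$. Since $P$ is one-generic, there are vectors $\xi_1,\dots,\xi_k$, bounded independently of $e$, such that the derivative of $\partial_xF$ at $0$ in the direction $\xi_j$ is $e\otimes dx_j$. By the symmetry of second derivatives,
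\[
\frac{\partial}{\partial x_i}\Big|_{p=0}dP_p\,\xi_j=\delta_{ij}\,(e,0).
\]
Now let $p$ and $q$ be independent variables, and set
\[
K(p,q)=\big(\lambda\pi_qT^+dP_p\,\xi_1,\ \dots,\ \lambda\pi_qT^+dP_p\,\xi_k,\ u(p)-u(w)\big)\in\C^n .
\]
These maps are holomorphic and uniformly bounded on a fixed neighbourhood of $(0,0)$. The matrix $\partial_pK(0,0)$ is block triangular, with diagonal blocks $(\lambda M_w^+e)\id$ and $\id$. So its inverse is bounded in terms of $\eta$. By \eqref{eq:keypm},
\begin{equation}\label{eq:K}
|K(p,\Phi(p))|\lesssim|\lambda\,\partial_xG(\Phi(p))|\qquad(p\in P^{-1}(w)).
\end{equation}
In particular $K(0,0)\to0$ uniformly as $w\to0$. The implicit function theorem now gives balls $B_1$ and $B$, independent of $w$ and $\lambda$, with the following property. For small $w$ and $q\in B$, the map $K(\cdot,q)$ is uniformly bi-Lipschitz on $B_1$ and has a zero $H(q)\in B_1$, holomorphic in $q$. Thus $|p-H(q)|\lesssim|K(p,q)|$ on $B_1\times B$, and \eqref{eq:K} gives the estimate.

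For the sign $-$, use $T^-$ and conjugate the last $n-k$ components of $K$. The resulting map is holomorphic in $(\bar p,q)$, and the same argument applies.
\end{proof}

We shall use twice the following formula. Let $h=\sum h_js^j$ be holomorphic on a fixed disc and bounded by a fixed constant. For an integer $N\ge1$ and small $t>0$,
\begin{equation}\label{eq:fourier}
\widehat h(j):=\frac1N\sum_{s^N=t^N}(s/t)^{-j}h(s)=h_jt^j+O(t^{j+N})\qquad(0\le j<N).
\end{equation}

Given $C$ and $B$, we say that $w$ is \emph{of type $\pm$} if there is a holomorphic map $H\colon B\to\C^n$ with $|H|\le C$ and $|p^\pm-H(\Phi(p))|\le C\sigma_Q(\Phi(p))$ for all $p\in P^{-1}(w)$.

\begin{lemma}\label{lem:exclusion}
Suppose that $Q$ is not quadratic. Fix $C$, $B$ and a compact set $K\subset\Omega_Q$. If $\eps>0$ is small and $\Psi(w)\in\eps K$, then $w$ is not of both types.
\end{lemma}

\begin{proof}
Suppose that it is, and write $\Psi(w)=\eps\ell'$. Choose a branch $\gamma'=\gamma'_b(\cdot,\ell')$ with $m=m_b'<c=c_b'$, and put $N=d_b'$ and $t=\eps^{1/N}$. By Lemma~\ref{lem:cone}, $N\ge2m+1$. All the estimates below are uniform in $\ell'\in K$.

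Consider $\varphi=\Phi^{-1}\circ\gamma'$ on the set $\{s^N=t^N\}$. Both $\varphi$ and $\bar\varphi$ are within $O(t^c)$ of bounded holomorphic functions on a fixed disc. For $0<j<N$, the conjugate of $\widehat\varphi(j)$ is the Fourier coefficient of $\bar\varphi$ of index $N-j$. So \eqref{eq:fourier} gives
\[
\widehat\varphi(j)=O(t^j+t^c)\qquad\text{and}\qquad\widehat\varphi(j)=O(t^{N-j}+t^c).
\]
Hence $\widehat\varphi(j)=O(t^{m+1})$ for $0<j<N$, and $\varphi$ is constant up to $O(t^{m+1})$. On the other hand $|\gamma'(t)-\gamma'(e^{2\pi i/N}t)|\asymp t^m$, because $0<m<N$. For small $t$ this contradicts the Lipschitz property of $\Phi$.
\end{proof}

Let $\kappa(p)=\bar p$. By \emph{conjugating $P$} we mean replacing $(P,\Phi,\Psi)$ by $(\bar P,\Phi\circ\kappa,\Psi\circ\kappa)$. This exchanges the two types.

\begin{lemma}[the tangent map]\label{lem:linear}
Suppose that $Q$ is not quadratic, and let $\Omega=\Psi_\infty^{-1}(\Omega_Q)$. After passing to a subsequence and possibly conjugating $P$, the following holds.
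\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every compact $K\subset\Omega$, $M^-_w$ tends to $0$ as $\nu\to\infty$, uniformly over the good points $w\in\eps_\nu K$.
\item $\Psi_\infty^y$ is a complex linear function of $y$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega$ is open, connected and of full measure. Let $V$ be a non-empty, connected, relatively compact open subset of $\Omega$. Let $0<\eta\le1/(4L)$, and take $C,B$ from Lemma~\ref{lem:interp}. Denote by $V^\pm_\nu$ the set of $\ell\in V$ such that $\eps_\nu\ell$ is of type $\pm$.

For large $\nu$, the sets $\Psi_\nu(V)$ lie in a fixed compact subset of $\Omega_Q$. Hence $\eps_\nu V$ consists of regular values, and $V^+_\nu\cap V^-_\nu=\emptyset$ by Lemma~\ref{lem:exclusion}. Both sets are closed in $V$, by Montel's theorem and the continuity of the fibres. By Lemma~\ref{lem:interp} their union is dense. Since $V$ is connected, one of them is $V$ and the other is empty.

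Fix one pair $(V_0,\eta_0)$, with constants $C_0,B_0$. After taking a subsequence and conjugating if necessary, all the points of $\eps_\nu V_0$ are of type $+$. Now let $V\supset V_0$ and $\eta\le\eta_0$ be arbitrary. We may take $C\ge C_0$ and $B\subset B_0$. Then $V_\nu^+\supset V_0$, so $V_\nu^-$ is empty for large $\nu$. By Lemma~\ref{lem:interp}(2), $\|\lambda M^-_w\|<\eta$ for all $\lambda$ and all good $w\in\eps_\nu V$. This proves (1).

By (1) and Lemma~\ref{lem:interp}(1), the derivatives of $\Psi_\nu^y$ in $\bar y$, $u$ and $\bar u$ tend to zero almost everywhere. They are uniformly bounded, so the corresponding distributional derivatives of $\Psi_\infty^y$ vanish. Thus $\Psi^y_\infty$ is an entire function of $y$. It is Lipschitz and vanishes at $0$, hence it is linear.
\end{proof}

\begin{proposition}[comparison of the curves]\label{prop:compare}
In the situation of Lemma~\ref{lem:linear}, let $\ell'=\Psi_\infty(\ell)\in\Omega_Q$. Let $\lambda$ be a linear form of norm one, and let $1\le a_b\le d_b'$ be integers such that
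\[
|\lambda\,\partial_xG(\gamma_b'(s,\ell''))|\lesssim|s|^{a_b}\qquad\text{uniformly for $\ell''$ near $\ell'$.}
\]
Then, after renumbering and rotating the $\gamma_b$, we have $r=r'$ and $d_b=d_b'$, and there is a holomorphic germ $H\colon(\C^n,0)\to(\C^n,0)$ with
\begin{equation}\label{eq:congr}
\gamma_b(s,\ell)\equiv H\big(\gamma_b'(s,\ell')\big)\pmod{s^{a_b}}\qquad(b=1,\dots,r).
\end{equation}
If moreover $\bigoplus_bs^{a_b}\C\{s\}\subset R_Q(\ell')$, then $R_P(\ell)=R_Q(\ell')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:first}, $\Delta_P(\ell)\ne0$. Choose $\ell_\nu\to\ell$ such that $w_\nu=\eps_\nu\ell_\nu$ is good, and put $\ell'_\nu=\Psi_\nu(\ell_\nu)$. Then $\ell_\nu'\to\ell'$.

\emph{Step 1: monodromy.} The loops $\theta\mapsto\Psi_\nu(e^{i\theta}\ell_\nu)$ and $\theta\mapsto e^{i\theta}\ell'_\nu$ are uniformly bounded and have the same base point. By Lemma~\ref{lem:linear}(2), the $y$-components of both tend uniformly to $e^{i\theta}(\ell')^y$. By Lemma~\ref{lem:cone}(1), $|\Delta_Q|$ is therefore bounded below along the straight-line homotopy between them. So for large $\nu$ this homotopy, multiplied by $\eps_\nu$, runs through regular values of $Q$.

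Consequently the bijection $\Phi\colon P^{-1}(w_\nu)\to Q^{-1}(\Psi(w_\nu))$ conjugates the monodromy of $e^{i\theta}w_\nu$ to that of $e^{i\theta}\Psi(w_\nu)$. The cycles of these permutations correspond to the branches. After passing to a subsequence, renumbering and rotating, we get $r=r'$, $d_b=d_b'$ and
\[
\Phi\big(\gamma_b(s,\ell_\nu)\big)=\gamma_b'(s,\ell'_\nu)\qquad\text{whenever }s^{d_b}=\eps_\nu .
\]

\emph{Step 2: coefficients.} By Lemmas \ref{lem:interp}(1) and \ref{lem:linear}(1), $\|\lambda M^+_{w_\nu}\|\ge1/(4L)$ for large $\nu$. Let $H_\nu$ be given by Lemma~\ref{lem:interp}(2). We may assume that $H_\nu$ converges locally uniformly to a map $H$. The functions
\[
h_\nu(s)=\gamma_b(s,\ell_\nu)-H_\nu\big(\gamma'_b(s,\ell'_\nu)\big)
\]
converge uniformly on a fixed disc. With $t_\nu=\eps_\nu^{1/d_b}$, they are $O(t_\nu^{a_b})$ on $\{s^{d_b}=\eps_\nu\}$. By \eqref{eq:fourier}, for $j<a_b$ the $j$-th Taylor coefficient of $h_\nu$ is $O(t_\nu^{a_b-j}+t_\nu^{d_b})$, which tends to $0$. This proves \eqref{eq:congr}, and setting $s=0$ gives $H(0)=0$.

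\emph{Step 3: the rings.} Under the last hypothesis, \eqref{eq:congr} shows that the coordinates of $(\gamma_b(\cdot,\ell))_b$ belong to $R_Q(\ell')$. By Lemma~\ref{lem:ring}(1), $R_P(\ell)\subset R_Q(\ell')$. The numbers $\mu,d,r$ are the same for $P$ and $Q$. So the two rings have the same codimension in $\widetilde R$ by Lemma~\ref{lem:ring}(2), and they are equal.
\end{proof}

Call two rings $R_P(\ell)$ and $R_Q(\ell')$ \emph{congruent} if they become equal, with the same $d_b$, after renumbering the branches, rotating the parameters, and possibly conjugating all the coefficients. For a germ of corank zero we put $R_P(\ell)=\C\{\eps\}$.

\begin{theorem}\label{thm:curves}
Let $P$ be finite and one-generic of corank $k\le2$, let $\Psi\circ P=Q\circ\Phi$, and let $\Psi_\infty$ be any tangent map of $\Psi$. Then $R_P(\ell)$ and $R_Q(\Psi_\infty(\ell))$ are congruent for all $\ell$ in an open dense subset of $\C^n$.
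\end{theorem}

\begin{proof}
For $k=0$ both germs are invertible and there is nothing to prove. Let $k\ge1$, $\ell\in\Omega_P$ and $\ell'=\Psi_\infty(\ell)\in\Omega_Q$. In $R=R_P(\ell)$ we have $\eps\ell^y=F$ with $\ell^y\ne0$, so $\eps\in\m^2$. Hence $R$ has the same embedding dimension $k$ as $A(P)$. The same holds for $R_Q(\ell')$.

If $k=1$, both rings are regular. So both are $\C\{s\}$ with $\eps=s^d$.

Let $k=2$ and let $P$ and $Q$ be quadratic. By Lemma~\ref{lem:ring}(3), $R=\C+\bigoplus_bs^{m_b}\C\{s\}$. Its embedding dimension is $\sum m_b$, so $\sum m_b=2$ and $\dim(\widetilde R/R)=1$. The same is true for $Q$, and Lemma~\ref{lem:ring}(2) gives $r=r'$. If $r=1$, both rings are $\C+s^2\C\{s\}$ with $\eps=s^d$. If $r=2$, both consist of the pairs of series with equal constant terms. In that case the largest norm of a point of $P^{-1}(\eps_\nu\ell)$ is comparable to $\eps_\nu^{1/\max d_b}$, and similarly for $Q$. So $\max d_b=\max d'_b$, and the two lists of degrees agree because both have sum $d$.

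Finally let $k=2$ and let $Q$ be non-quadratic. Apply Proposition~\ref{prop:compare} with any $\lambda$ and $a_b=c_b'$. Its hypotheses hold by Lemmas \ref{lem:cone}(2) and \ref{lem:ring}(3). It remains to note that $R_{\bar P}(\bar\ell)$ is obtained from $R_P(\ell)$ by conjugating the coefficients.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:curves}, some $R_Q(\ell')$ is isomorphic over $\C\{\eps\}$ to $R_P(\ell)$ or to $R_{\bar P}(\bar\ell)$. Reduce modulo $\eps$ and use Lemma~\ref{lem:ring}(1).
\end{proof}

\section{Stable germs}\label{sec:stable}

We recall the following facts; see \cite{M4}, \cite[Chapter~6]{Lo} and \cite{MN}. Let $A$ be the local algebra of a finite germ of positive corank. Its miniversal deformation is a finite stable germ $P_0\colon(\C^\tau,0)\to(\C^\tau,0)$, and every non-zero tangent vector at $0$ in the target gives a non-trivial first-order deformation of $A$. Every finite germ $Q\colon(\C^n,0)\to(\C^n,0)$ with $A(Q)\cong A$ is the pull-back of $P_0$ by a holomorphic germ $g\colon(\C^n,0)\to(\C^\tau,0)$. The germ $Q$ is stable if and only if $g$ is a submersion, and then $Q$ is analytically equivalent to $P_0\times\id$.

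For a finite germ $P$ and $w$ near $0$, let $A_w(P)$ be the product of the local algebras of $P$ at the points of $P^{-1}(w)$. The basis $e_1,\dots,e_d$ identifies it with $\C^d$ and gives it a norm. An isomorphism of normed algebras is \emph{$C$-bounded} if it and its inverse have norm at most $C$.

\begin{lemma}\label{lem:distance}
Fix $C$. If $a,a'\in\C^\tau$ are small and there is a $C$-bounded isomorphism of real algebras $A_a(P_0)\to A_{a'}(P_0)$, then $|a|\asymp|a'|$.
\end{lemma}

\begin{proof}
Let $\mathsf m(a)$ be the multiplication of $A_a(P_0)$, viewed as a real bilinear map on $\R^{2d}$. Let $O$ be the orbit of $\mathsf m(0)$ under $GL_{2d}(\R)$. As an orbit of an algebraic action, it is an embedded submanifold.

Suppose that $d\mathsf m_0(v)$ is tangent to $O$. Then the first-order deformation of $A$ in the direction $v$ is isomorphic to the trivial one over $\R[t]/(t^2)$, by a map equal to the identity modulo $t$. This map sends $i$ to a square root of $-1$ congruent to $i$ modulo $t$, hence to $i$. So it is complex linear, and $v=0$.

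It follows that $\dist(\mathsf m(a),O)\asymp|a|$. A $C$-bounded element of $GL_{2d}(\R)$ preserves $O$ and changes distances between bilinear maps by a bounded factor.
\end{proof}

\begin{lemma}[uniformity]\label{lem:uniform}
Let $P$ be finite and one-generic of corank one or two, and let $\Psi\circ P=Q\circ\Phi$. There is $C$ such that, for every small $w$ at which $D_P$ vanishes to order $\mu$, there is a $C$-bounded isomorphism of real algebras $A_w(P)\to A_{\Psi(w)}(Q)$.
\end{lemma}

\begin{proof}
Put $w'=\Psi(w)$. By Lemma~\ref{lem:first}, $D_Q$ vanishes to order $\mu$ at $w'$. Let $\Delta_w$ and $\Delta'_{w'}$ be the initial forms of $D_P$ at $w$ and of $D_Q$ at $w'$. They tend to $\Delta_P$ and $\Delta_Q$ as $w\to0$. Let $\Psi_{\infty}$ now be a tangent map of $\Psi$ at $w$. Then $|\Delta'_{w'}\circ\Psi_\infty|\asymp|\Delta_w|$, with constants independent of $w$. Fix a closed ball $K\subset\{\Delta_P\ne0\}$. For small $w$, the set $\Psi_\infty(K)$ therefore lies in a compact set $K'\subset\{\Delta_Q\ne0\}$ independent of $w$.

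Choose a small $\eps_0$ such that $D_P(\eps\ell)\ne0$ and $D_Q(\eps\ell')\ne0$ for $0<|\eps|\le\eps_0$, $\ell\in K$ and $\ell'\in K'$. For small $w$, the function $\eps\mapsto D_P(w+\eps\ell)$ is uniformly bounded below in modulus on $|\eps|=\eps_0$. By Rouché's theorem it has $\mu$ zeros in the disc, and by hypothesis all of them are at $\eps=0$. Hence the parametrizations of the preimage of $w+\C\ell$ at the points of $P^{-1}(w)$ extend over the whole disc $|\eps|\le\eps_0$. The same holds for $Q$ and $w'+\C\ell'$.

At each $p\in P^{-1}(w)$, the germ of $P$ is one-generic of corank at most two. Choose $\ell\in K$ for which Theorem~\ref{thm:curves} applies at all these points, and put $\ell'=\Psi_\infty(\ell)$. The congruences give an isomorphism of real algebras
\[
\chi\colon\prod_pR_{(P,p)}(\ell)\longrightarrow\prod_pR_{(Q,\Phi(p))}(\ell'),\qquad\chi(\eps)=\eps .
\]
It only renumbers branches, rotates parameters and conjugates coefficients. So if $h$ is one of the $e_j$ or $ie_j$, then $\chi(h)$ is holomorphic and uniformly bounded over $|\eps|\le\eps_0$. Write $\chi(h)=\sum_jh_j(\eps)e_j'$ with $h_j\in\C\{\eps\}$. By Cramer's rule and \eqref{eq:disc}, the $h_j$ extend holomorphically to $|\eps|\le\eps_0$ and are uniformly bounded on the boundary circle. By the maximum principle the $h_j(0)$ are uniformly bounded. The same argument applies to $\chi^{-1}$, so $\chi$ modulo $\eps$ is the required isomorphism.
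\end{proof}

\begin{proof}[Proof of Theorem A]
The condition is sufficient because $P\rl\bar P$. Conversely, let $\Psi\circ P=Q\circ\Phi$. We may assume that the corank is positive. By the Main Theorem, after conjugating $P$ if necessary, $A(Q)\cong A(P)$. So we may assume that $P=P_0\times\id$, with target coordinates $(a,b)\in\C^\tau\times\C^{n-\tau}$, and that $Q$ is the pull-back of $P_0$ by a germ $g$. We must prove that $g$ is a submersion.

Put $\Theta=g\circ\Psi$, which is Lipschitz, and $D=D_{P_0}$. The left side of \eqref{eq:disc} is independent of the basis up to a unit, and it commutes with pull-back. So $D_Q$ is a unit times $D\circ g$, and Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:Theta}
|D(\Theta(a,b))|\asymp|D(a)| .
\end{equation}

\emph{Step 1: the order of the discriminant.} Define
\[
\rho(a)=\max_{|\alpha|<\mu}|\partial^\alpha D(a)|^{1/(\mu-|\alpha|)} .
\]
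Near $0$, the set $Z=\{\rho=0\}$ consists of the points where $D$ has order $\mu$. Since $0\in Z$, we have $\rho(a)\lesssim|a|$. We claim that
\begin{equation}\label{eq:rho}
\rho(a)\lesssim\rho(\Theta(a,b)).
\end{equation}
Let $t>\rho(\Theta(a,b))$ be small. The map $\Theta(\cdot,b)$ sends the ball of radius $t$ about $a$ into a ball of radius $O(t)$ about $\Theta(a,b)$. On the second ball $|D|\lesssim t^\mu$ by Taylor's formula. By \eqref{eq:Theta} the same bound holds on the first ball, and Cauchy's inequalities give $\rho(a)\lesssim t$. This proves \eqref{eq:rho}.

\emph{Step 2: a function which $\Theta$ cannot shrink.} By the \L ojasiewicz inequality there is $0<\eta\le1$ with $\dist(a,Z)\lesssim\rho(a)^\eta$. Put
\[
S(a)=|a|+\rho(a)^\eta,\qquad\text{so that}\qquad |a|\le S(a)\lesssim|a|^\eta .
\]
Let $a_0\in Z$ be a point nearest to $a$. The algebras $A_{w'}(Q)$ and $A_{g(w')}(P_0)$ coincide, with uniformly equivalent norms. So Lemmas \ref{lem:uniform} and \ref{lem:distance} give $|a_0|\lesssim|\Theta(a_0,b)|$. Hence
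\[
|a|\lesssim|\Theta(a,b)|+|a-a_0|\lesssim|\Theta(a,b)|+\rho(a)^\eta .
\]
Together with \eqref{eq:rho}, this gives a constant $C_1>1$ such that
\begin{equation}\label{eq:S}
S(a)\le C_1\,S(\Theta(a,b)).
\end{equation}

\emph{Step 3: volumes.} Let $v(t)$ be the volume of $\{S<t\}\subset\C^\tau$. It is bounded below by a multiple of $t^{2\tau/\eta}$. Consequently
\begin{equation}\label{eq:doubling}
\liminf_{t\to0}\frac{v(C_1t)}{v(t)}<\infty,
\end{equation}
since otherwise $v$ would decay faster than every power of $t$.

By \eqref{eq:S}, $g^{-1}(0)\subset\Psi(\{a=0\})$. So $g^{-1}(0)$ has dimension at most $n-\tau$. Choose a linear map $\Lambda\colon\C^n\to\C^{n-\tau}$ whose kernel meets the tangent cone of $g^{-1}(0)$ only at $0$. Then $|w'|\le C_2|\Lambda w'|$ on $g^{-1}(0)$ for some $C_2>0$. The germ $E=(g,\Lambda)$ is finite, and we take a proper surjective representative of it.

Fix a small $\varrho>0$, and let $X_t=\{S\circ g<t,\ |\Lambda|<\varrho\}$. For small $t$, the set $X_t$ lies in the ball $B_\varrho=\{|w'|<2C_2\varrho\}$, and $E$ maps it onto $\{S<t\}\times\{|b|<\varrho\}$. By \eqref{eq:S},
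\[
\Psi^{-1}(X_t)\subset\{S(a)<C_1t\}\times\{|b|<2LC_2\varrho\}.
\]
Therefore
\[
v(t)\,\varrho^{2(n-\tau)}\lesssim\int_{X_t}|\det dE|^2\lesssim\Big(\sup_{B_\varrho}|\det dE|^2\Big)\,v(C_1t)\,\varrho^{2(n-\tau)},
\]
with constants independent of $t$ and $\varrho$. By \eqref{eq:doubling}, the supremum has a positive lower bound independent of $\varrho$. Letting $\varrho\to0$ gives $\det dE_0\ne0$. So $g$ is a submersion, and $Q$ is analytically equivalent to $P_0\times\id=P$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Stable germs are clearly Lipschitz stable. Let $P$ be Lipschitz stable, and consider $P_t=P+t$, where $t$ runs over the polynomial maps of degree at most $n+1$. By the transversality theorem, there are arbitrarily small $t$ with the following two properties. The map $P_t$ is one-generic at every point, and its $(n+1)$-jet extension is transverse to the contact orbits of the jets of $P$ and $\bar P$.

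For such a $t$, let $P'$ be a germ of $P_t$ with $P'\rl P$. It is finite, one-generic and of corank at most two. By the Main Theorem it is contact equivalent to $P$ or to $\bar P$. So its $(n+1)$-jet extension is transverse to its own contact orbit, which is Mather's criterion for stability \cite{M5,MN}. Now Theorem~A, applied to $P'$, shows that $P$ is stable.
\end{proof}

\section{Higher corank and examples}\label{sec:higher}

\begin{proof}[Proof of Theorem C]
Linear changes in the targets put $P$ and $Q$ in adapted form without changing $f$ and $g$. Let $\ell'=(y,u)\in\Omega_Q$ with $y_k\ne0$. The preimage of the line $\C\ell'$ is given by $G(x,\eps u)=\eps y$, that is, by
\[
g(x)=\eps\,\big(y-h(x,\eps)\big),\qquad\text{where }h(0,0)=0 .
\]
The last of these equations expresses $\eps$ as $g_k(x)$ times a unit. By Lemma~\ref{lem:ring}(1),
\begin{equation}\label{eq:curve}
R_Q(\ell')\cong\OO_k/(g_i-v_ig_k:\ i<k),\qquad v_i\in\OO_k,\quad v_i(0)=y_i/y_k .
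\end{equation}
Along the curve $\partial_xG=dg_x+O(\eps)=O(|x|^2)$, so $Q$ is not quadratic. We normalize as in Lemma~\ref{lem:linear}, which may replace $f$ by $\bar f$, and we put $\ell=\Psi_\infty^{-1}(\ell')$.

(i) Choose $\ell'$ so that $y$ and $\ell^y$ are regular values of the leading homogeneous parts of $g$ and $f$, respectively. The initial forms of the equations in \eqref{eq:curve} then define a reduced complete intersection, consisting of $\delta^{k-1}$ lines. Its coordinate ring is the associated graded ring of $R_Q(\ell')$. So the curve has $\delta^{k-1}$ smooth branches, with $d'_b=\delta$, and an element of $R_Q(\ell')$ of order at least $j$ on every branch lies in $\m^j$. The lines span $\C^k$, since their ideal contains no linear form. The same holds for $P$ and $\ell$.

Apply Proposition~\ref{prop:compare} with $a_b=\delta-1$, and put $\varphi(x)=H^x(x,0)$. Write $x_b(s)$ and $x_b'(s)$ for the $x$-components of the parametrizations. The $u$-components are $O(s^\delta)$, so
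\[
x_b(s)\equiv\varphi(x_b'(s))\pmod{s^{\delta-1}} .
\]
Since $\delta-1\ge2$, the image of $d\varphi_0$ contains the tangent lines of all the $x_b$. Hence $\varphi$ is invertible.

Write $\ell=(y_0,u_0)$. The map $E(x,\eps)=F(x,\eps u_0)-\eps y_0$ vanishes at $(x_b(s),s^\delta)$, and $\partial_xE(x,s^\delta)=O(s^{\delta-1})$ for $x=O(s)$. Therefore
\[
E\big(\varphi(x_b'(s)),s^\delta\big)=O(s^{2\delta-2})\qquad\text{for all }b .
\]
Thus the components of $E(\varphi(x),\eps)$, as elements of $R_Q(\ell')$, lie in $\m^{2\delta-2}$. Reducing modulo $\eps$, we find that the components of $f\circ\varphi$ lie in $(g)+\m^{2\delta-2}$. So $\varphi$ induces a surjection
\[
A(f)/\m^{2\delta-2}\longrightarrow A(g)/\m^{2\delta-2}.
\]
Both $A(f)$ and $A(g)$ have the Hilbert function of a complete intersection of $k$ forms of degree $\delta$. Hence the surjection is an isomorphism.

(ii) Let $\Gamma$ be the curve defined by $g_1,\dots,g_{k-1}$. It is an isolated complete intersection singularity, so it is finitely determined for contact equivalence \cite{Lo,MN}. By \eqref{eq:curve}, $R_Q(\ell')\cong\OO_\Gamma$ once $N$ is large in terms of $g_1,\dots,g_{k-1}$. Increase $N$ so that $\m^{N-1}$ lies in the conductor of $\OO_\Gamma$.

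Along the curve $\eps=O(|x|^N)$, so $d_b'\ge Nm_b'$ and $\partial_xG_k=dg_k+O(\eps)=O(|x|^{N-1})$. Proposition~\ref{prop:compare} therefore applies with $\lambda$ the last coordinate and $a_b=(N-1)m_b'$. Moreover
\[
\bigoplus_bs^{a_b}\C\{s\}=\m^{N-1}\widetilde R\subset R_Q(\ell').
\]
Hence $R_P(\ell)=R_Q(\ell')$, and reduction modulo $\eps$ gives $A(f)\cong A(g)$.
\end{proof}

\begin{proof}[Proof of Corollary D]
The germ $P_f$ is finite and one-generic of corank $k$, and $A(P_f)\cong A(f)$. So (i) follows from the Main Theorem.

For (ii), suppose that $P_f\rl P_g$. Since $2\delta-2\ge\delta+1$, Theorem~C(i) gives $A(f)/\m^{\delta+1}\cong A(g)/\m^{\delta+1}$, possibly with $\bar f$ in place of $f$. The linear part of this isomorphism carries the span of the components of $f$ onto the span of those of $g$. This is the asserted linear equivalence. Conversely, if $g=\beta\circ f\circ\alpha$ with $\alpha,\beta$ linear and invertible, then
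\[
g(x)+Ux=\beta\big(f(\alpha x)+(\beta^{-1}U\alpha^{-1})\,\alpha x\big).
\]
So $P_g$ is linearly equivalent to $P_f$. Finally, $P_{\bar f}$ is the conjugate of $P_f$.
\end{proof}

\begin{remark}[terms of higher weight are detected]
Let $f_t=(x_1^4+tx_1^2x_2^3,\ x_2^4)$. The graded algebra of $A(f_t)$ is $\C[x_1,x_2]/(x_1^4,x_2^4)$, and the only linear forms with zero fourth power in it are the multiples of $x_1$ and of $x_2$. In $A(f_1)$, for $h\in\m^2$, we have $(x_1+h)^4\equiv-x_1^2x_2^3+4x_1^3h\not\equiv0$ modulo $\m^6$. So $A(f_1)$ is not isomorphic to $A(f_0)$. By the Main Theorem, no one-generic unfolding of $f_0$ is bi-Lipschitz equivalent to an unfolding of $f_1$, although $f_0$ and $f_1$ have the same finite leading part.
\end{remark}

\begin{remark}[transversality is needed]\label{rem:needed}
The Main Theorem fails without one-genericity. A general homogeneous germ $(\C^2,0)\to(\C^2,0)$ of degree $\delta\ge3$ is the cone over a rational map of $\mathbb P^1$ with $2\delta-2$ distinct critical values. These rational maps form a connected family, which is locally trivial under diffeomorphisms of the source and the target. The trivializations lift to $\C^*$-equivariant diffeomorphisms of $\C^2\setminus\{0\}$, and these extend to bi-Lipschitz homeomorphisms of $\C^2$. So all such germs are bi-Lipschitz equivalent, while their local algebras depend on $2\delta-5$ parameters. By Corollary~D, the unfoldings $P_f$ recover all these parameters, up to conjugation.
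\end{remark}

\subsection*{Declaration of AI use}
The results and the text of this paper were produced by Claude (Anthropic).

\end{document}
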